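\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{algorithm,algorithmic}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\bA}{\overline{A}}
\newcommand{\bx}{\overline{x}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Private Positive Linear Programming without Projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Ene, Nguyen, Nguyen and Vladu (2026)
on solving packing, covering and mixed packing-covering LPs with differential
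privacy while violating few constraints. Their proof maintains a capped
probability distribution over the constraints. We use the potential
$\sum_i\log(1+w_i)$, in which the weight $w_i$ does not depend on the other
constraints and is never normalized or projected. One algorithm then handles
all three families, and its analysis rests on the inequalities
$z-z^2\le\log(1+z)\le z$, Markov's inequality and strong composition. We
recover the bounds for packing and covering LPs, including their logarithmic
factors, and improve the bounds for mixed LPs.
\end{abstract}

\section{Introduction}

A positive linear program (LP) has nonnegative variables, packing constraints
$Px\le1$ and covering constraints $Cx\ge1$, where $P$ and $C$ are nonnegative.
When each constraint is contributed by an individual, one would like the
published solution to be differentially private. A private solver cannot
respond to every single constraint, so its quality is measured by the number
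of constraints that it fails to satisfy approximately.

This model is due to \citet{hsu}, who approached it with dense multiplicative
weights. \citet{ene26} recently obtained better bounds for positive LPs, of two
kinds: data-dependent bounds in terms of the width of the LP, and
data-independent bounds in terms of its dimension. Both works project the
weights of the constraints onto the distributions with no large coordinate.
The projection limits the influence of each constraint. It also makes each
weight depend on all the others, and the analysis has to control this
dependence.

In this work, we show that the projection can be left out. This leads to a
single elementary argument for all of these bounds.

\subsection{Our contribution}

We prove the following two theorems, which correspond to Theorems 1 and 2 of
\citet{ene26}. The LP has $d$ variables and at most $n$ constraints, and
$\alpha\in(0,1)$ is the approximation factor. As in that paper, the quantities
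$\opt$ and $V$ and bounds on the entries are known to the algorithm; see
Section~\ref{sec:prelim}. The notation $\tO$ hides logarithmic factors, which
are explicit in the later statements.

\begin{thm}\label{thm:intro-pure}
(cf.\ Theorem~\ref{thm:pure}) There are $(\epsilon,\delta)$-differentially
private algorithms for packing (respectively, covering) LPs whose output has
objective at least $(1-\alpha)\opt$ (respectively, at most $(1+\alpha)\opt$).
With high probability, it satisfies all but $s$ of the constraints
$A_ix\le1+\alpha$ (respectively, $A_ix\ge1-\alpha$), where
\[
s=\tO\left(\frac{(A_{\max}\opt)^{1.5}}{\alpha^2\epsilon}\right)
\quad\text{or}\quad
s=\tO\left(\frac{d^{1.5}}{\alpha^{3.5}\epsilon}\right).
\]
\end{thm}

\begin{thm}\label{thm:intro-mixed}
(cf.\ Theorem~\ref{thm:mixed}) There are $(\epsilon,\delta)$-differentially
private algorithms for feasible mixed packing-covering LPs whose output, with
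high probability, satisfies all but $s$ of the constraints $P_ix\le1+\alpha$
and $C_ix\ge1-\alpha$, where
\[
s=\tO\left(\frac{(\max\{P_{\max},C_{\max}\}\,V)^{1.5}}{\alpha^2\epsilon}\right)
\quad\text{or}\quad
s=\tO\left(\frac{d^{3}}{\alpha^{3.5}\epsilon}\right),
\]
and $V=1^\top x^*$ for some feasible point $x^*$.
\end{thm}

\paragraph{Comparison with \citet{ene26}.}
The precise statements in that paper are its Theorems 6, 10 and 11. For pure
LPs our bounds are the same as theirs, with logarithmic factors that are no
larger. For mixed LPs their bounds are
\begin{equation}\label{eq:old}
\tO\left(\frac{P_{\max}C_{\max}\sqrt{P_{\max}+C_{\max}}\,V^{2.5}}
{\alpha^{4.5}\epsilon}\right)
\quad\text{and}\quad
\tO\left(\frac{d^3}{\alpha^6\epsilon}\right).
\end{equation}
Theorem~\ref{thm:intro-mixed} saves a factor $\alpha^{-2.5}$ in the second
bound. Since feasibility gives $C_{\max}V\ge1$, it saves at least that factor
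in the first bound when $P_{\max}V\ge1$, and it implies the first bound
whenever $P_{\max}V\ge\alpha^{2.5}$. The case $P_{\max}V<1$ is degenerate,
because every $x\ge0$ with $1^\top x=V$ then satisfies all packing constraints.
Some lower bound on $P_{\max}V$ has to be understood in \eqref{eq:old}:
Remark~\ref{rem:degenerate} shows that the first bound is false without one.
Theorem~\ref{thm:intro-mixed} needs no such condition.

\paragraph{Our technique.}
Each constraint carries an ordinary multiplicative weight $w_i$, which starts
at $1/n$ and becomes large if the constraint is violated. We track
\[
\Phi=\sum_i\log(1+w_i).
\]
When each $w_i$ is multiplied by $1+z_i$, this potential grows by at most
$\sum_i\frac{w_i}{1+w_i}z_i$. We use this sum to choose the next coordinate.
Its $i$-th term is small however large $w_i$ is, and it involves no other
constraint, so the sensitivity bound is immediate. Feasibility provides a
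coordinate for which the sum is nonpositive, so $\Phi$ grows only through the
randomness needed for privacy. Finally, each violated constraint contributes
$\Omega(\log n)$ to $\Phi$, so $\Phi$ counts the violations.

This removes the truncated softmax of \citet{ene26}, along with the Lagrangian
computation of its gradient, the bound on its Hessian, the differential
inequality for its increments, and the stability of its gradient between
neighboring inputs. Moreover, packing and covering constraints now differ only
by a sign. Mixed LPs therefore need no ratio of two scores, no perturbation of
the covering matrix and no final search for a scaling factor. One iterative
algorithm takes the place of four.

\subsection{Related Work}

The closest work is \citet{ene26}, and we keep several of its ideas. Like that
paper and \citet{hsu}, we select one coordinate per round with the exponential
mechanism \citep{mt} and output the average. The observation that positivity
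reduces the number of rounds, and hence the number of violations, is from
\citet{ene26}. So are the devices behind the data-independent bounds:
truncating entries, zeroing small coordinates, shifting a solution and
privately estimating column maxima. We prove the versions that we use.

The weights $w_i$ are the Chernoff-type estimators familiar from oblivious
rounding \citep{young}. The potential $\Phi$ is a logistic loss, and the
coefficients $w_i/(1+w_i)$ are those of logistic boosting \citep{dh,css}. The
smooth boosting algorithms of \citet{dw} and \citet{servedio} also bound the
weight of each example separately, while the private booster of \citet{bcs}
uses a projection. Selecting a vertex privately from the gradient of a sum of
per-record losses is the private Frank--Wolfe method of \citet{ttz}. Our
contribution is to observe that this loss, started from weights $1/n$, gives
the bounds for positive LPs directly.

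For general LPs, \citet{kaplan} and \citet{ene25} privatize rescaled perceptron
algorithms. \citet{cz} sharpen this approach to $\tO(d^{1.5}/\epsilon)$
violations, with logarithmic dependence on the accuracy and on the scale of the
input. Up to logarithmic factors, this is stronger than the data-independent
bounds above. It relies on a rescaling and volume argument, and it does not
give the data-dependent bounds, which are only logarithmic in $d$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $A_i$ for row $i$ of a matrix $A$, $A_{\max}$ for its largest entry,
and $1_j$ for the $j$-th unit vector. A scalar in place of a vector stands for
the constant vector. The \emph{mass} of $x\ge0$ is $1^\top x$. Logarithms are
natural unless a base is shown. Throughout, $n,d\ge2$, $\alpha,\beta\in(0,1)$,
$\delta\in(0,\frac12]$, and
\[
\Lambda=\log\frac d\beta\cdot\sqrt{\log n\,\log\frac1\delta}.
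\]
We will use the elementary inequalities
\begin{equation}\label{eq:log}
z-z^2\le\log(1+z)\le z\qquad\text{for }|z|\le\tfrac12.
\end{equation}

\subsection{Positive Linear Programs}

A positive LP is a list of at most $n$ constraints on $x\in\R^d_{\ge0}$, of the
form
\[
\sigma_i(A_ix-1)\le0,\qquad A_i\in\R^d_{\ge0},\quad\sigma_i\in\{+1,-1\}.
\]
The sign is $+1$ for a packing constraint and $-1$ for a covering constraint.
We say that $x$ \emph{$\alpha$-violates} constraint $i$ if
$\sigma_i(A_ix-1)>\alpha$.

In a \emph{packing LP} all signs are $+1$, and $\opt$ is the largest mass of a
feasible point. In a \emph{covering LP} all signs are $-1$, and $\opt$ is the
smallest such mass. In both cases we assume $0<\opt<\infty$. A \emph{mixed LP}
has constraints of both signs and no objective. Its packing and covering rows
form the matrices $P$ and $C$, so that $A_{\max}=\max\{P_{\max},C_{\max}\}$.

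\subsection{Differential Privacy}

Two LPs are neighbors if one arises from the other by adding, removing or
replacing at most one constraint. An algorithm $\mathcal A$ is
$(\epsilon,\delta)$-differentially private (DP) if
$\Pr[\mathcal A(I)\in E]\le e^\epsilon\Pr[\mathcal A(I')\in E]+\delta$ for all
neighbors $I,I'$ and all events $E$. It is $\epsilon$-DP if this holds with
$\delta=0$. Privacy is preserved by post-processing the output. It is also
preserved by first modifying or deleting each constraint according to a fixed
rule, since this maps neighbors to neighbors.

Following \citet{ene26}, we treat the parameters of an algorithm as public.
Besides $n$ and $d$, these are, where needed, the value $\opt$ or $V$, a bound
$S$ with $A_{\max}\le S=O(A_{\max})$, or a range $[m,M]$ for the column maxima.
Once they are fixed, privacy holds for all inputs; only the utility guarantees
need them to be correct. We assume $0<\epsilon\le2\log\frac1\delta$. The
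composition step of \citet{ene26} needs the same condition up to a constant
factor.

We use the following standard facts and no other outside results.

\begin{fact}[Composition; \citealp{dr,bs}]\label{fact:comp}
Algorithms are run in sequence, and each is private for every fixed value of
the earlier outputs.
\begin{enumerate}
\item An $\epsilon_1$-DP algorithm followed by an $(\epsilon_2,\delta)$-DP
algorithm is $(\epsilon_1+\epsilon_2,\delta)$-DP. This includes the case
$\delta=0$.
\item A sequence of $T$ algorithms, each $\epsilon'$-DP, is
$\big(\epsilon'\sqrt{2T\log(1/\delta)}+T\epsilon'^2/2,\ \delta\big)$-DP.
\end{enumerate}
\end{fact}

\begin{fact}[Laplace mechanism; \citealp{dr}]\label{fact:lap}
Suppose that each of $K$ counts changes by at most $1$ between neighbors.
Releasing them with independent Laplace noise of scale $K/\epsilon$ is
$\epsilon$-DP. With probability at least $1-\beta$, all errors are at most
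$\frac K\epsilon\log\frac K\beta$ in absolute value.
\end{fact}

\section{Private Algorithm for Positive LP of Bounded Width}\label{sec:core}

In this section, we look for a point of given mass $V$, with the entries of the
LP truncated at a given threshold $H$. The \emph{truncated LP} has entries
$\bA_{ij}=\min\{A_{ij},H\}$ and the original signs. We call $HV$ the width.

\subsection{Algorithm}

\begin{algorithm}[ht]
\caption{Private Algorithm for Positive LP of Bounded Width}\label{alg:core}
\begin{algorithmic}[1]
\STATE \textbf{Input}: constraints $(A_i,\sigma_i)$; $H,V>0$ with $HV\ge1$;
$\alpha,\beta,\epsilon,\delta$
\STATE Let $\eta=\frac{\alpha}{6HV}$,
$T=\left\lceil\frac{48HV\log n}{\alpha^2}\right\rceil$,
$\epsilon'=\frac{\epsilon}{2\sqrt{T\log(1/\delta)}}$,
$\lambda=\frac{\epsilon'}{\alpha}$
\STATE Let $z_{ij}=\eta\,\sigma_i(V\bA_{ij}-1)$ and $w_i=\frac1n$ for all $i,j$
\STATE for $t=1,\dots,T$:
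\STATE \qquad Let $g_j=\sum_i\frac{w_i}{1+w_i}\,z_{ij}$ for all $j\in[d]$
\STATE \qquad Choose $j_t=j$ with probability proportional to $e^{-\lambda g_j}$
\STATE \qquad $w_i\gets w_i(1+z_{ij_t})$ for all $i$
\STATE \textbf{Output} $\bx=\frac VT\sum_{t=1}^T1_{j_t}$
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg:core} averages $T$ points of the form $V1_j$, and each round
takes $O(nd)$ arithmetic operations. The number $z_{ij}$ is the signed violation
of truncated constraint $i$ at $V1_j$, scaled by $\eta$. Both $V\bA_{ij}$ and
$1$ lie in $[0,HV]$, so
\begin{equation}\label{eq:z}
|z_{ij}|\le\alpha/6.
\end{equation}
In particular, the weights stay positive.

\begin{thm}\label{thm:core}
Algorithm~\ref{alg:core} is $(\epsilon,\delta)$-DP and outputs $\bx\ge0$ of mass
$V$. Suppose that the truncated LP has a feasible point $x^*$ of mass $V$. Then,
with probability at least $1-\beta$, the number of truncated constraints that
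$\bx$ $\alpha$-violates is
\[
s=O\left(\frac{(HV)^{1.5}\,\Lambda}{\alpha^2\epsilon}\right).
\]
\end{thm}

\subsection{Proof of Theorem~\ref{thm:core}}

\paragraph{Privacy guarantee.}
Fix $j_1,\dots,j_{t-1}$. In round $t$, the $i$-th term of $g_j$ then depends on
constraint $i$ alone, and its absolute value is at most $\alpha/6$. Hence $g_j$
changes by at most $\alpha/3$ between neighbors, and the probability of choosing
$j$ changes by a factor of at most $e^{2\lambda\alpha/3}\le e^{\epsilon'}$. By
Fact~\ref{fact:comp}, the sequence $(j_1,\dots,j_T)$, which determines $\bx$, is
$(\epsilon,\delta)$-DP, because
\[
\epsilon'\sqrt{2T\log(1/\delta)}+\frac{T\epsilon'^2}{2}
=\frac{\epsilon}{\sqrt2}+\frac{\epsilon^2}{8\log(1/\delta)}\le\epsilon.
\]

\paragraph{Utility Analysis.}
Let $\Phi_t$ be the value of $\sum_i\log(1+w_i)$ after $t$ rounds. We first show
that the potential grows slowly, and then that each violated constraint ends
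with a large weight.

\begin{lem}\label{lem:upper}
With probability at least $1-\beta$, we have
$\Phi_T-\Phi_0\le\frac T\lambda\log\frac d\beta$.
\end{lem}

\begin{proof}
Condition on $j_1,\dots,j_{t-1}$, and let $w_i$ be the weights at the start of
round $t$. By \eqref{eq:log},
\[
\Phi_t-\Phi_{t-1}=\sum_i\log\left(1+\frac{w_i}{1+w_i}\,z_{ij_t}\right)\le g_{j_t}.
\]
For every $i$ we have $\sum_jx^*_jz_{ij}=\eta V\sigma_i(\bA_ix^*-1)\le0$. Thus
$\sum_jx_j^*g_j\le0$, so some $g_j$ is nonpositive and
$Z=\sum_je^{-\lambda g_j}\ge1$. It follows that
\[
\E\left[e^{\lambda(\Phi_t-\Phi_{t-1})}\,\middle|\,j_1,\dots,j_{t-1}\right]
\le\sum_j\frac{e^{-\lambda g_j}}{Z}\,e^{\lambda g_j}=\frac dZ\le d.
\]
Over $T$ rounds this gives $\E\,e^{\lambda(\Phi_T-\Phi_0)}\le d^T$. By Markov's
inequality, $e^{\lambda(\Phi_T-\Phi_0)}\le d^T/\beta\le(d/\beta)^T$ with
probability at least $1-\beta$.
\end{proof}

\begin{lem}\label{lem:lower}
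If $\bx$ $\alpha$-violates truncated constraint $i$, then its final weight
satisfies $w_i\ge n^3$.
\end{lem}

\begin{proof}
Let $v=\sigma_i(\bA_i\bx-1)>\alpha$. Since $\sum_tV\bA_{ij_t}=T\bA_i\bx$, we have
\[
\sum_tz_{ij_t}=\eta Tv
\qquad\text{and}\qquad
\sum_t|z_{ij_t}|\le\eta T(\bA_i\bx+1)\le\eta T(v+2).
\]
Also $\frac\alpha6(v+2)\le\frac v6+\frac v3=\frac v2$. By \eqref{eq:log} and
\eqref{eq:z},
\[
\log(nw_i)=\sum_t\log(1+z_{ij_t})
\ge\sum_tz_{ij_t}-\frac\alpha6\sum_t|z_{ij_t}|
\ge\frac{\eta Tv}{2}\ge\frac{\alpha^2T}{12HV}\ge4\log n.\qedhere
\]
\end{proof}

Suppose that $\bx$ $\alpha$-violates $s\ge1$ truncated constraints.
Lemma~\ref{lem:lower} gives $\Phi_T\ge3s\log n$, while
$\Phi_0\le n\log(1+\frac1n)\le1\le2\log n$. Hence $\Phi_T-\Phi_0\ge s\log n$. On
the event of Lemma~\ref{lem:upper},
\[
s\le\frac{T\log(d/\beta)}{\lambda\log n}
=\frac{2\alpha T^{1.5}\log(d/\beta)\sqrt{\log(1/\delta)}}{\epsilon\log n}
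=O\left(\frac{(HV)^{1.5}\,\Lambda}{\alpha^2\epsilon}\right).
\]
This proves Theorem~\ref{thm:core}.\qed

\section{Private Algorithms for Packing and Covering LP}

In this section, we apply Algorithm~\ref{alg:core} to pure LPs. It remains to
choose $H$ and to account for the entries above $H$.

\begin{thm}\label{thm:pure}
For each of the bounds below, there is an $(\epsilon,\delta)$-DP algorithm for
packing (respectively, covering) LPs that, given $\opt$, outputs $x\ge0$ of mass
at least $(1-\alpha)\opt$ (respectively, at most $(1+\alpha)\opt$). With
probability at least $1-\beta$, the output $\alpha$-violates at most $s$
constraints, where
\begin{enumerate}
\item $s=O\big((A_{\max}\opt)^{1.5}\Lambda/(\alpha^2\epsilon)\big)$, if the bound
$S$ is also given;
\item $s=O\big(d^{1.5}\Lambda/(\alpha^{3.5}\epsilon)\big)$.
\end{enumerate}
\end{thm}

\begin{proof}
In each case we run Algorithm~\ref{alg:core} once with $V=\opt$, and apply
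Theorem~\ref{thm:core} to an optimal solution $x^*$. The only other steps are
deleting constraints by a fixed rule and post-processing, so privacy is
preserved.

\textbf{Part 1.} Take $H=S$, so that nothing is truncated, and output $\bx$. At
the optimum some constraint is tight, so $HV\ge A_{\max}1^\top x^*\ge1$, as
required.

\textbf{Part 2, packing.} Take $H=\frac{2d}{\alpha\opt}$, so that
$HV=2d/\alpha$. Truncation keeps $x^*$ feasible. Obtain $x$ from $\bx$ by
zeroing all coordinates that are at most $2/H$. This loses mass at most
$2d/H=\alpha\opt$. Consider a constraint with $\bA_i\bx\le1+\alpha$. If
$A_{ij}>H$, then $H\bx_j\le\bA_i\bx\le2$, and so $x_j=0$. Therefore
$A_ix=\bA_ix\le\bA_i\bx\le1+\alpha$.

\textbf{Part 2, covering.} Take $H=\frac{d}{\alpha\opt}$, so that $HV=d/\alpha$.
Before the run, delete every constraint that has an entry above $H$. Nothing is
then truncated, and $x^*$ stays feasible. Output $x=\bx+1/H$, which has mass
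$(1+\alpha)\opt$. Every coordinate of $x$ is at least $1/H$, so $x$ satisfies all
deleted constraints. For the others, $A_ix\ge A_i\bx$.
\end{proof}

\section{Private Algorithms for Mixed Packing-Covering LP}

In this section, we consider a mixed LP with a feasible point $x^*$.

\begin{thm}\label{thm:mixed}
In each of the settings below, there is an $(\epsilon,\delta)$-DP algorithm whose
output $x\ge0$, with probability at least $1-\beta$, $\alpha$-violates at most
$s$ constraints.
\begin{enumerate}
\item Given $V=1^\top x^*$ and the bound $S$,
\[
s=O\left(\frac{(\max\{P_{\max},C_{\max}\}\,V)^{1.5}\,\Lambda}
{\alpha^2\epsilon}\right).
\]
\item Given $0<m\le M$ such that $\max_iP_{ij}\in[m,M]$ for every $j$, and with
$K=\lceil\log_2(2M/m)\rceil$,
\[
s=O\left(\frac{d^3\Lambda}{\alpha^{3.5}\epsilon}
+\frac{d^2K}{\epsilon}\log\frac{dK}{\beta}\right).
\]
\end{enumerate}
\end{thm}

\subsection{Algorithm with data-dependent guarantee}

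\begin{proof}[Proof of Theorem~\ref{thm:mixed}, part 1]
Apply Theorem~\ref{thm:core} with $H=S$. Nothing is truncated, and any covering
constraint gives $HV\ge C_ix^*\ge1$.
\end{proof}

The next remark concerns only the comparison with \eqref{eq:old}.

\begin{rem}\label{rem:degenerate}
No private algorithm achieves the first bound in \eqref{eq:old} for arbitrarily
small $P_{\max}V$. Take $\alpha=\frac12$, $\epsilon=1$ and
$\beta=\delta=\frac1{10}$. For $j\in[d]$, let $I_j$ be the LP
\[
d^{-1/2}\,1^\top x\le1,\qquad1^\top x\ge1,\qquad x_j\ge1,
\]
which has the feasible point $1_j$. These LPs are pairwise neighbors. They all
have $V=C_{\max}=1$, $P_{\max}=d^{-1/2}$ and column maxima in $[d^{-1/2},1]$. The
bound is $\tO(d^{-1/2})$, which is less than $1$ for large $d$. So on input $I_j$
the output would lie in
$E_j=\{x\ge0:x_j\ge\frac12,\ 1^\top x\le\frac32\sqrt d\}$ with probability at
least $0.9$. By privacy, the output on $I_1$ would lie in each $E_j$ with
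probability at least $0.8/e$. But no point lies in more than $3\sqrt d$ of these
sets. Hence $0.8d/e\le3\sqrt d$, which fails for large $d$.
\end{rem}

\subsection{Algorithm with data-independent guarantee}

We rescale the variables so that the packing entries are at most $1$ and $x^*$
has mass $O(d)$. The shift used for covering LPs then has little effect on the
packing constraints. The scales are found with the following lemma.

\begin{lem}\label{lem:max}
Suppose that each constraint holds a number $a_i$. There is an $\epsilon$-DP
algorithm that outputs $\mu>0$ with the following guarantee. If
$\max_ia_i\in[m,M]$, then with probability at least $1-\beta$ we have
$\mu\le2\max_ia_i$, and at most $\frac{2K}{\epsilon}\log\frac K\beta$ of the
$a_i$ exceed $\mu$.
\end{lem}

\begin{proof}
Release the counts $N_k=|\{i:a_i>2^km\}|$ for $0\le k<K$ by
Fact~\ref{fact:lap}, and let $\tau=\frac K\epsilon\log\frac K\beta$. Output
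$\mu=2^km$ for the least $k$ whose noisy count is at most $\tau$, or $\mu=M$ if
there is none. Suppose that all errors are at most $\tau$. Then such a $k$ exists
because $N_{K-1}=0$, and it has $N_k\le2\tau$. If $k=0$, then
$\mu=m\le\max_ia_i$. Otherwise $N_{k-1}>0$, and so $\max_ia_i>\mu/2$.
\end{proof}

\begin{algorithm}[ht]
\caption{Data-Independent Algorithm for Mixed LP}\label{alg:mixed}
\begin{algorithmic}[1]
\STATE \textbf{Input}: $P$, $C$; range $[m,M]$; $\alpha,\beta,\epsilon,\delta$
\STATE For each $j\in[d]$, apply Lemma~\ref{lem:max} with parameters
$\frac\epsilon{2d},\frac\beta{2d}$ to column $j$ of $P$, obtaining $\mu_j$
(covering constraints hold the number $0$)
\STATE Divide column $j$ of $P$ and of $C$ by $\mu_j$, for each $j$
\STATE Delete the packing constraints with an entry above $1$ and the covering
constraints with an entry above $H=2d/\alpha$
\STATE Append a zero column, and run Algorithm~\ref{alg:core} with $H$, $V=2d$ and
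$\frac\alpha2,\frac\beta2,\frac\epsilon2,\delta$
\STATE Let $y$ consist of the first $d$ coordinates of the result
\STATE \textbf{Output} $x$, where $x_j=(y_j+1/H)/\mu_j$
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:mixed}, part 2]
We use Algorithm~\ref{alg:mixed}. The scales $\mu_j$ are together
$\frac\epsilon2$-DP, and for fixed scales the remaining steps are
$(\frac\epsilon2,\delta)$-DP. Privacy follows from Fact~\ref{fact:comp}.

With probability at least $1-\frac\beta2$, the guarantee of Lemma~\ref{lem:max}
holds for every column. Then at most
$\frac{4d^2K}{\epsilon}\log\frac{2dK}{\beta}$ packing constraints are deleted,
and we count them all as violated. The point $(\mu_jx_j^*)_j$ is feasible for the
rescaled LP, and $\mu_jx_j^*\le2\max_iP_{ij}x_j^*\le2$ in terms of the original
$P$. Using the zero column, we extend it to a feasible point of mass exactly
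$2d$. So Theorem~\ref{thm:core} applies with $HV=4d^2/\alpha$ and no truncation.
With probability at least $1-\frac\beta2$, the point $y$ $\frac\alpha2$-violates
only $O(d^3\Lambda/(\alpha^{3.5}\epsilon))$ of the remaining constraints.

The value of an original row at $x$ equals the value of the rescaled row at
$y+1/H$. Adding $1/H$ satisfies every deleted covering constraint and can only
help the other covering constraints. It raises the value of each remaining
packing row by at most $d/H=\frac\alpha2$. Hence $x$ $\alpha$-violates no
constraints beyond those already counted.
\end{proof}

\begin{rem}
Lemma~\ref{lem:max} also supplies the bound $S$ for the data-dependent algorithms
when only a range $[m,M]$ for $A_{\max}$ is known. Spend half of $\epsilon$ and
$\beta$ on applying it to the row maxima, delete the rows with an entry above
$\mu$, and take $S=\max\{\mu,1/V\}\le2A_{\max}$. This adds
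$O(\frac K\epsilon\log\frac{2K}\beta)$ to $s$.
\end{rem}

\begin{thebibliography}{99}

\bibitem[Bun et~al.(2020)]{bcs}
M.~Bun, M.~L. Carmosino and J.~Sorrell.
Efficient, noise-tolerant, and private learning via boosting.
In \emph{COLT}, 2020. arXiv:2002.01100.

\bibitem[Bun and Steinke(2016)]{bs}
M.~Bun and T.~Steinke.
Concentrated differential privacy: simplifications, extensions, and lower bounds.
In \emph{TCC}, 2016. arXiv:1605.02065.

\bibitem[Chu and Zhang(2026)]{cz}
D.~Chu and R.~Zhang.
Row-private symmetric cone programming: scale-efficient algorithm and lower bound.
arXiv:2611.40177, 2026.

\bibitem[Collins et~al.(2002)]{css}
M.~Collins, R.~E. Schapire and Y.~Singer.
Logistic regression, AdaBoost and Bregman distances.
\emph{Machine Learning}, 48:253--285, 2002.

\bibitem[Domingo and Watanabe(2000)]{dw}
C.~Domingo and O.~Watanabe.
MadaBoost: a modification of AdaBoost.
In \emph{COLT}, 2000.

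\bibitem[Duffy and Helmbold(1999)]{dh}
N.~Duffy and D.~Helmbold.
Potential boosters?
In \emph{NIPS}, 1999.

\bibitem[Dwork and Roth(2014)]{dr}
C.~Dwork and A.~Roth.
The algorithmic foundations of differential privacy.
\emph{Foundations and Trends in Theoretical Computer Science},
9(3--4):211--407, 2014.

\bibitem[Ene et~al.(2025)]{ene25}
A.~Ene, H.~L. Nguyen, T.~D. Nguyen and A.~Vladu.
Solving linear programs with differential privacy.
In \emph{RANDOM}, 2025.

\bibitem[Ene et~al.(2026)]{ene26}
A.~Ene, H.~L. Nguyen, T.~D. Nguyen and A.~Vladu.
Solving positive linear programs with differential privacy.
arXiv:2604.26838, 2026.

\bibitem[Hsu et~al.(2014)]{hsu}
J.~Hsu, A.~Roth, T.~Roughgarden and J.~Ullman.
Privately solving linear programs.
In \emph{ICALP}, 2014. arXiv:1402.3631.

\bibitem[Kaplan et~al.(2025)]{kaplan}
H.~Kaplan, Y.~Mansour, S.~Moran, U.~Stemmer and N.~Tur.
On differentially private linear algebra.
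In \emph{STOC}, 2025.

\bibitem[McSherry and Talwar(2007)]{mt}
F.~McSherry and K.~Talwar.
Mechanism design via differential privacy.
In \emph{FOCS}, 2007.

\bibitem[Servedio(2003)]{servedio}
R.~A. Servedio.
Smooth boosting and learning with malicious noise.
\emph{Journal of Machine Learning Research}, 4:633--648, 2003.

\bibitem[Talwar et~al.(2014)]{ttz}
K.~Talwar, A.~Thakurta and L.~Zhang.
Private empirical risk minimization beyond the worst case: the effect of the
constraint set geometry.
arXiv:1411.5417, 2014.

\bibitem[Young(1995)]{young}
N.~E. Young.
Randomized rounding without solving the linear program.
In \emph{SODA}, 1995.

\end{thebibliography}

\end{document}
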